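\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\AGL}{AGL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\FC}{FC}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Dim}{Dim}
\newcommand{\bG}{\mathbf G}
\newcommand{\bP}{\mathbb P}
\newcommand{\bF}{\mathbb F}

\begin{document}

\title[The pseudofinite Borovik--Cherlin conjecture]{On the Borovik--Cherlin conjecture for \\ pseudofinite groups and difference fields}
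\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the analog of the Borovik--Cherlin conjecture for permutation groups of finite SU-rank in difference closed fields, a problem raised by Karhum\"aki and Ramsey (2026). A transitive group on a set of rank $n\geq 1$ is at most generically $(n+2)$-transitive, and only $\PGL_{n+1}$ on projective space attains the bound. The result holds in every characteristic, and more generally for all pseudofinite permutation groups carrying a finite dimension. We also show that a definably primitive group of this kind on a set of dimension $n$ has dimension at most $n(n+2)$. This gives the optimal answer to a problem of Macpherson, for which the best previous bound was cubic in $n$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In \cite{BC}, Borovik and Cherlin bound the Morley rank of a definably primitive permutation group in terms of the rank of the set on which it acts. Their argument goes through the following notion. An action on $X$ is \emph{generically $k$-transitive} if it has an orbit on $X^k$ whose complement has smaller rank than $X^k$. The group $\PGL_{n+1}$ is generically $(n+2)$-transitive on $\bP^n$, and they propose that this property characterizes it:

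\begin{conj}\cite[Problem 9]{BC}\label{BCconj}
A connected, transitive, generically $(n+2)$-transitive permutation group of finite Morley rank on a set of rank $n\geq 1$ is $\PGL_{n+1}(F)$ acting on $\bP^n(F)$, for an algebraically closed field $F$.
\end{conj}

Freitag and Moosa \cite{FM} proved this for algebraic groups in characteristic zero and applied it to the binding groups of differential equations. The differential algebraic case is treated in \cite{FJM}, and Karhum\"aki and Ramsey \cite{KR2} recently settled the algebraic case in all characteristics. They point to the analog for groups and sets of finite SU-rank in ACFA, the theory of difference closed fields, as a problem for future work. As a first step, they rule out the parabolic actions of Chevalley groups not of type $A$ over pseudofinite fields \cite[Proposition 2.3]{KR2}. We solve the problem:

\begin{thm}\label{acfa}
Let $(G,X)$ be a transitive permutation group definable in a model of ACFA, with $G$ of finite SU-rank and $\SU(X)=n\geq 1$. If the action is generically $k$-transitive, then $k\leq n+2$. It is generically $(n+2)$-transitive if and only if $(G,X)$ is definably isomorphic to $(\PGL_{n+1}(F),\bP^n(F))$ for a definable pseudofinite field $F$ of SU-rank one.
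\end{thm}

Permutation groups are always faithful, and no connectedness is assumed. The groups in Theorem \ref{acfa} are pseudofinite, by Hrushovski's theorem on the Frobenius. Beyond this, we only use that the SU-rank is a dimension in the sense of Definition \ref{dimdef} below. The general result thus also covers every supersimple pseudofinite structure of finite rank.

\begin{thm}\label{main}
Let $(G,X)$ be a transitive, finite-dimensional, pseudofinite permutation group with $\dim X=n\geq 1$. If the action is generically $k$-transitive, then $k\leq n+2$. It is generically $(n+2)$-transitive if and only if $(G,X)$ is definably isomorphic to $(\PGL_{n+1}(F),\bP^n(F))$ for a definable pseudofinite field $F$ of dimension one.
\end{thm}

Our second result concerns the size of a primitive group. Macpherson \cite[Problem 5.0.15]{Mac}, following \cite{EJMR}, asked for a bound on $\SU(G)$ in terms of $n=\SU(X)$ when $(G,X)$ is definably primitive, pseudofinite and of finite SU-rank. The case $n=1$ is due to Elwes, Jaligot, Macpherson and Ryten \cite{EJMR} and Zou \cite{Zou}. Karhum\"aki and Ramsey \cite{KR1} proved that a bound exists for all $n$: they obtain $n^3+2n$ when $G$ has a nontrivial abelian normal subgroup, and $8n^2+2n$ otherwise. We find the best possible bound in both cases.

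\begin{thm}\label{primitive}
Let $(G,X)$ be a definably primitive, finite-dimensional, pseudofinite permutation group with $\dim X=n\geq 1$.
\begin{enumerate}
\item We have $\dim G\leq n(n+2)$. Equality holds if and only if, up to definable isomorphism, $X=\bP^n(F)$ and $\PSL_{n+1}(F)\leq G\leq\PGL_{n+1}(F)$ for a definable field $F$ of dimension one.
\item If $G$ has a nontrivial abelian normal subgroup, then $\dim G\leq n(n+1)$.
\end{enumerate}
\end{thm}

Sections \ref{prelim} and \ref{normalsec} set up the division into an affine case and a simple case, which are treated in Sections \ref{affinesec} and \ref{simplesec}. In Section \ref{coversec} we show that a group acting on a finite cover of projective space has no infinite normal subgroup preserving every fiber. This is needed to recognize $\PGL_{n+1}$, and it is false for affine space. The three theorems are proved in Section \ref{proofsec}, and Section \ref{optimalsec} shows that they are optimal.

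\subsection{A note on methods}
As in \cite{BC,FM,KR2}, we pass to an essentially primitive quotient and compare the dimension of a simple group with the codimensions of its parabolic subgroups. Here, however, there are no connected components, and a proper definable subgroup can be Zariski dense. We deal with dense subgroups using the work of Larsen and Pink \cite{LP}. Like \cite{KR1}, we rely on the classification of finite simple groups, but we do not use the O'Nan--Scott theorem or the classification of primitive ultraproducts. Section \ref{normalsec} adapts arguments from \cite{Mac,Zou,KR1}, and the field in Lemma \ref{abeliannormal} is constructed by the method of Wagner \cite{WagDim}. Pseudofinite fields are unstable, and we make no claim about Conjecture \ref{BCconj} itself.

\section{Notions from model theory and group theory}\label{prelim}

Let $(G,X)$ be a permutation group interpretable in a structure $M$. It is \emph{pseudofinite} if $X$ is infinite and every sentence in the language of group actions which it satisfies has a finite model. From now on, \emph{definable} means interpretable with parameters in the pure permutation group. This convention only weakens the hypotheses and strengthens the conclusions of our theorems.

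\begin{defn}\label{dimdef}
We call $(G,X)$ \emph{finite-dimensional} if each nonempty definable set $A$, in $M$ or an elementary extension, is given a number $\dim A\in\mathbb N$, depending only on the defining formula and the type of its parameters in the language of $M$, such that:
\begin{enumerate}
\item $\dim A=0$ if and only if $A$ is finite;
\item $\dim(A\cup B)=\max(\dim A,\dim B)$;
\item if all fibers of a definable surjection $A\to B$ have dimension at least (respectively, at most) $d$, then $\dim A$ is at least (respectively, at most) $\dim B+d$.
\end{enumerate}
We put $\dim\emptyset=-\infty$, and define generic transitivity using $\dim$.
\end{defn}

By the Lascar inequalities, these conditions hold for the SU-rank when $M$ has a simple theory and $G$ and $X$ have finite rank. They also hold for any fine, additive, integer valued dimension in the sense of \cite{WagDim}. For definable groups $H\leq K$ they give $\dim K=\dim H+\dim K/H$. So a descending chain of definable subgroups of $K$ has at most $\dim K$ steps of infinite index. We call this the \emph{chain condition}.

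By the Keisler--Shelah theorem, we may replace $M$ by an ultrapower and assume that $(G,X)$ is an ultraproduct of finite permutation groups, and in particular $\aleph_1$-saturated. Our hypotheses are preserved. The conclusions descend to $M$, because it is first order to say that, for some parameters, given formulas define a field $F$ and an isomorphism of the required kind. The field is then pseudofinite, and $n=\dim\bP^n(F)$ forces $\dim F=1$.

We work in this ultraproduct, and reuse the letters $G$ and $X$ for arbitrary definable groups and sets. An object is \emph{internal} if it is an ultraproduct of corresponding objects in the factors. Definable objects are internal. We apply finite group theory to internal objects by \L o\'s's theorem. Thus orders, primes and ranks are possibly infinite nonstandard integers, and generation, irreducibility, socles and endomorphism rings are meant internally unless we say otherwise. The words \emph{finite} and \emph{infinite} keep their usual meaning.

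A definable group $S$ is \emph{of Lie type} if it is an infinite ultraproduct of finite simple groups of one Lie type, possibly twisted. We write $F=\bF_q$ for the ultraproduct of the defining fields, so that for example $\mathrm{PSU}_m(q)$ and ${}^2B_2(q)$ have field $\bF_q$. Let $\bG$ be the corresponding adjoint simple algebraic group over the ultraproduct of the algebraic closures. Then $S$ is Zariski dense in $\bG$, and is the derived group of the fixed group $\bG^\sigma$ of an internal Steinberg endomorphism. We write $\Dim$ for algebraic dimension.

\begin{fact}\label{lie}
Let $S$ be of Lie type.
\begin{enumerate}
\item $S$ is generated by two elements, and each nontrivial conjugacy class $C$ satisfies $C^m=S$ for some finite $m$.
\item The field $F$ and the standard matrix realization of $S$, over $F$ or an extension of degree two or three, are definable. Hence $S^m\cap Y$ is definable for every constructible $Y\subseteq\bG^m$.
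\item We have $\dim S=e\cdot\Dim\bG$, where $e=\frac12\dim F$ for the Suzuki and Ree groups and $e=\dim F$ otherwise.
\item $S$ has a definable Cartan subgroup $T$, abelian of exponent dividing $q^6-1$, and a definable unipotent subgroup $Z$ which is definably a one-dimensional $F$-space. The group $T$ acts on $Z$ as an infinite group of scalars. Field automorphisms act semilinearly on $Z$, and at most three of them induce any one automorphism of $F$.
\item The inner and field automorphisms generate a subgroup of finite index in the internal automorphism group of $S$.
\end{enumerate}
\end{fact}

The covering statement in (1) follows from \cite{LS}, and (2) is Ryten's bi-interpretability theorem \cite[Chapter 5]{Ryten}. Part (3) follows from (2) and the Bruhat decomposition. The rest is standard \cite{GLS}, with $Z$ the center of a highest root subgroup.

We call a definable group \emph{quasisimple} if it is an internally perfect central extension of a group of Lie type. It is then a quotient of the simply connected version, so its center is finite and of order prime to the characteristic. The group $Z$ lifts isomorphically, and the preimage of $T$ is still abelian of exponent dividing $q^6-1$. We keep the same names for them.

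\begin{fact}[Steinberg, Curtis; see {\cite{St} and \cite[\S2.8]{GLS}}]\label{steinberg}
Let $Q$ be a finite simply connected group of Lie type over $\bF_q$, with $q=p^f$.
\begin{enumerate}
\item Each irreducible $\overline{\bF}_pQ$-module is uniquely a product $\bigotimes_{j=0}^{f-1}M_j^{(p^j)}$ of Frobenius twists of irreducible modules with restricted highest weight (supported on the short simple roots, for the Suzuki and Ree groups).
\item For $Q=\SL_{n+1}(q)$, these are the modules of highest weight $\sum a_j\omega_j$ with $0\leq a_j<q$. In each of them, the vectors fixed by the upper unitriangular group form the highest weight line.
\end{enumerate}
\end{fact}

\begin{fact}[Larsen--Pink]\label{larsenpink}
If $H$ is a Zariski dense internal subgroup of a group $S\leq\bG$ of Lie type, then $(\bG^\tau)'\leq H\leq\bG^\tau$ for an internal Steinberg endomorphism $\tau$ of $\bG$, and $(\bG^\tau)'$ is simple.
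\end{fact}

This is \cite[Theorem 0.5]{LP}, applied in almost every factor.

\section{Normal subgroups}\label{normalsec}

Write $\FC(G)$ for the normal subgroup of elements with finite conjugacy class. If $\FC(G)$ is finite, then $\FC(G/\FC(G))=1$. The condition $\FC(G)=1$ passes to subgroups of finite index.

\begin{lem}\label{fc}
For a definable group $G$, the finite conjugacy classes have bounded size. Hence $\FC(G)$ is definable and has finite derived group.
\end{lem}

\begin{proof}
By saturation and the chain condition, there is a finite $m$ such that no chain $G\geq C_G(g_1)\geq C_G(g_1,g_2)\geq\cdots$ has $\dim G+1$ steps, all of index greater than $m$. Take a maximal chain with all indices greater than $m$ and all $g_j\in\FC(G)$, and let $C$ be its last term. Then every $g\in\FC(G)$ has at most $m[G:C]$ conjugates. A group with boundedly finite classes has finite derived group \cite{Neu}.
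\end{proof}

For supersimple theories, the next lemma is due to Zou \cite{Zou}.

\begin{lem}\label{fieldaut}
A definable group $\Phi$ of automorphisms of a definable field $F$ is finite.
\end{lem}

\begin{proof}
By the normal basis theorem, there is $\theta\in F$ whose conjugates under $\Phi$ are linearly independent over the fixed field. For each finite $m$, the map $(\phi_1,\dots,\phi_m)\mapsto\sum\phi_j(\theta)$ has finite fibers on tuples of distinct elements. If $\Phi$ were infinite, we would get $m\leq m\dim\Phi\leq\dim F$ for all $m$.
\end{proof}

\begin{prop}\label{dichotomy}
Let $G$ be an infinite definable group with $\FC(G)=1$. Either $G$ has an infinite definable abelian normal subgroup, or it has a subgroup of finite index which is a direct product of finitely many definable groups of Lie type.
\end{prop}

\begin{proof}
If $a\neq1$ lies in an abelian normal subgroup, then $Z(C_G(a^G))$ is definable, abelian and normal, and contains the infinite class $a^G$. So assume there is no such $a$. Then the socle $L$ of $G$ is a direct product of nonabelian simple groups $S_j$, and $C_G(L)=1$.

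Note that $G$ contains no internal direct product of infinitely many nonabelian groups. Otherwise, divide the factors into $\dim G+1$ infinite internal blocks, and let $g_l$ be noncentral in each factor of the $l$th block and trivial elsewhere. The centralizers $C_G(g_1,\dots,g_l)$ would violate the chain condition.

So there are finitely many $S_j$, and none contains an alternating group of infinite degree. Each is infinite, as $\FC(G)=1$. By the classification, each is an ultraproduct of groups of one Lie type. By Fact \ref{lie}(1), $L$ is a finite power of a conjugacy class of $G$, and $S_j$ is a finite power of a conjugacy class of $L$. Hence these groups are definable.

The elements of $N_G(S_j)$ which normalize the subgroup $Z$ of Fact \ref{lie}(4) and act semilinearly on it form a definable group. By Lemma \ref{fieldaut}, $N_G(S_j)$ therefore induces only finitely many field automorphisms of $S_j$. By Fact \ref{lie}(5), it induces a finite group of outer automorphisms. As $C_G(L)=1$, the index of $L$ is finite.
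\end{proof}

\begin{cor}\label{dichotomy2}
Let $G$ be an infinite definable group.
\begin{enumerate}
\item If $D$ is a finite normal subgroup and $G/D$ is of Lie type, then $G$ has a definable quasisimple subgroup of finite index.
\item Either $G$ has an infinite definable normal subgroup with finite derived group, or it has a subgroup of finite index which is a product of finitely many commuting definable quasisimple groups.
\end{enumerate}
\end{cor}

\begin{proof}
(1) The group $C_G(D)$ has finite index, so it is a central extension of $G/D$. Its derived group $Q$ is internally quasisimple. Products of a bounded number of commutators from $C_G(D)$ cover $G/D$, so $Q$ is a finite union of translates of a definable set.

(2) If $\FC(G)$ is infinite, use Lemma \ref{fc}. Otherwise apply Proposition \ref{dichotomy} to $G/\FC(G)$, and take the preimage of the abelian subgroup or apply (1) to each simple factor. The resulting quasisimple groups commute by the three subgroups lemma.
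\end{proof}

\section{Definable modules -- the affine case}\label{affinesec}

In this section, $H$ is a definable group acting definably on a definable abelian group $A\neq0$. An \emph{irreducible submodule} is a minimal nonzero internal $H$-invariant subgroup $V$. It is a vector space over $\bF_p$ for some prime $p$, possibly infinite. Although $V$ need not be definable, $C_H(V)$ is, since it is the pointwise stabilizer of a single orbit. Our aim is to find an infinite field of scalars commuting with the action.

\begin{lem}\label{sums}
\begin{enumerate}
\item Let $B\leq H$ be definable. If $V_1,\dots,V_m\leq A$ are $B$-invariant, each contains an infinite $B$-orbit, and their sum is direct, then $m\leq\dim A$.
\item Let $E\leq H$ be an internal elementary abelian $r$-group acting faithfully on an internal subgroup $V\leq A$ of prime exponent $p\neq r$. Then $E$ has finite rank.
\end{enumerate}
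\end{lem}

\begin{proof}
For (1), addition embeds a product of $m$ infinite orbits definably in $A$.

For (2), let $\nu$ be the rank. By Maschke's theorem and faithfulness, there are irreducible summands $V_1,\dots,V_\nu$ whose kernels are independent hyperplanes of $E$. Choose $e_j\in E$ which has no nonzero fixed vector in $V_j$ and is trivial on the other $V_i$. If $\nu$ is infinite, divide the indices into $\dim A+1$ infinite internal blocks, and let $g_l$ be the product of the $e_j$ in the $l$th block. The groups $C_A(g_1,\dots,g_l)$ violate the chain condition.
\end{proof}

\begin{lem}\label{abeliannormal}
Let $V$ be an irreducible submodule, and let $B$ be a definable abelian normal subgroup of $H$, some element of which has infinite order on $V$. Then the action of $B$ on $V$ commutes with that of a subgroup of finite index in $H$.
\end{lem}

\begin{proof}
By Clifford's theorem, $V$ is a direct sum of conjugate irreducible $B$-modules. On each, $B$ induces an infinite group acting freely on the nonzero vectors. By Lemma \ref{sums}(1), there are finitely many summands. So it suffices to show, for each homogeneous component $W$, that a subgroup of finite index in its stabilizer commutes with $B$ on $W$.

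The group $B$ generates an internal field $K$ of endomorphisms of $W$. Let $\chi:B\to K^\times$ be the natural map. We claim that $K$ is definable. For finite $k$, let $R_k$ be the set of sums of at most $k$ elements of $\pm\chi(B)$, and let $R=\bigcup_kR_k$. Evaluation at a nonzero vector of $W$ identifies $R_k$ with a definable subset of $A$, and the ring operations are definable on each $R_k$. Choose $k$ with $\dim R_k$ maximal. Given $a,b\in R$ with $b\neq0$, the map $(x,y)\mapsto ax+by$ is not injective on $R_k^2$, since $\dim R_k>0$. Hence $a/b$ is a quotient of two elements of $R_{2k}$. The fraction field of $R$ is thus definable. Being internal and containing $\chi(B)$, it equals $K$.

Every element of $K$ is therefore a quotient of two bounded sums from $\pm\chi(B)$. So the $h\in H$ for which $\chi(b)\mapsto\chi(b^h)$ extends to an automorphism of $K$ form a definable group, acting definably on $K$. This group contains the stabilizer of $W$, and Lemma \ref{fieldaut} finishes the proof.
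\end{proof}

\begin{lem}\label{liemodule}
Suppose that $H$ is quasisimple and $W$ is a nontrivial irreducible submodule of finite characteristic $p$. Then $p$ is the defining characteristic of $H$, and the field $\End_H(W)$ is infinite.
\end{lem}

\begin{proof}
Let $\ell$ be the defining characteristic, and take $T$ and $Z$ as in Fact \ref{lie}(4). The kernel of the action on $W$ is central, so $Z$ acts faithfully.

Suppose that $\ell\neq p$. If $\ell$ is finite, then $Z$ has infinite rank, contrary to Lemma \ref{sums}(2). If $\ell$ is infinite, let $V$ be an irreducible $ZT$-submodule of $[W,Z]$. By Maschke's theorem, $Z$ acts nontrivially on $V$. Apply Lemma \ref{abeliannormal} to the definable group $ZT$ and its definable normal subgroup $Z\cdot Z(H)$. We find $t\in T$ which acts on $Z$ as a scalar other than $1$, but commutes with $Z$ on $V$. Then $Z=[Z,t]$ acts trivially on $V$, a contradiction.

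So $q=p^f$ with $f$ infinite. Write $W$ as a direct sum of irreducible $T$-modules, each of which has $\bF_p$-dimension at most $6f$. List them in decreasing order of the size of the group induced by $T$. By Lemma \ref{sums}(1), after the first $\dim A$ summands these sizes have a finite bound. Since $T$ has an element of infinite order, some noncentral $t\in T$ is trivial on all of those later summands. Thus $[W,t]$ has $\bF_p$-dimension at most $6f\dim A$. By Fact \ref{lie}(1), finitely many conjugates of $t$ generate $H$, and $W$ is the sum of the corresponding conjugates of $[W,t]$. Hence
\[\dim_{\bF_p}W\leq Cf\quad\text{for some finite }C.\]

Let $\End_H(W)=\bF_{p^a}$. Extending scalars from this field gives a nontrivial absolutely irreducible module, isomorphic to its own twist by $p^a$. In its decomposition from Fact \ref{steinberg}(1), the nonempty set of $j\in\mathbb Z/f\mathbb Z$ with $M_j$ nontrivial is therefore invariant under adding $a$. So it has at least $f/a$ elements, and $2^{f/a}\leq Cf$. As $f$ is infinite, so is $a$.
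\end{proof}

\begin{prop}\label{affine}
Suppose that every definable subgroup of finite index in $H$ is faithful on each of its irreducible submodules. Then $\dim H\leq(\dim A)^2$.
\end{prop}

\begin{proof}
Assume $H$ is infinite. We first find a definable $H_0$ of finite index and an irreducible $H_0$-submodule $W$ with $K=\End_{H_0}(W)$ infinite. Any irreducible submodule of infinite characteristic will do, so assume there are none. We follow the two cases of Corollary \ref{dichotomy2}(2).

Suppose $B$ is an infinite definable normal subgroup with $B'$ finite. Replacing $B$ by $C_B(B')$, we may assume that $B'$ is central in $B$. Since $H$ has a faithful irreducible module, of characteristic $p$ say, the nilpotent group $B$ has order prime to $p$. If $B$ had finite exponent, then Lemma \ref{sums}(2) would make all its internal abelian subgroups finite. This is impossible, as a maximal abelian normal subgroup of $B$ is its own centralizer. So some $b\in B$ has infinite order, and $b^{|B'|}\in Z(B)$. By Lemma \ref{abeliannormal}, $H_0=C_H(Z(B))$ has finite index. For any irreducible $H_0$-submodule $W$, the infinite group $Z(B)$ embeds in $K^\times$.

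Suppose instead that $H_0=Q_1\cdots Q_s$ has finite index, with the $Q_j$ commuting and quasisimple. An irreducible $H_0$-submodule $W$ is a sum of copies of one nontrivial irreducible $Q_1$-module $W_1$. The center of the ring generated by $Q_1$ in $\End(W)$ commutes with $H_0$ and is isomorphic to $\End_{Q_1}(W_1)$. It is infinite by Lemma \ref{liemodule}.

Now choose $h_j\in H_0$ and $w_j\in W$, for $j=1,2,\dots$, so that $h_j$ fixes $w_1,\dots,w_{j-1}$ and moves $w_j$. Suppose this has been done $m$ times, and put $A_j=C_A(h_j,\dots,h_m)$ and $A_{m+1}=A$. The infinite group $Kw_j$ lies in $A_{j+1}$ and meets $A_j$ trivially. The chain condition gives $m\leq\dim A$. When the process stops, the tuple $(w_1,\dots,w_m)$ has trivial stabilizer in $H_0$, so $\dim H\leq m\dim A$.
\end{proof}

\section{Subgroups of groups of Lie type -- the simple case}\label{simplesec}

Let $S\leq\bG$ be of Lie type. Put $d=\Dim\bG$, and let $c$ be the least codimension of a proper parabolic subgroup of $\bG$. Counting roots gives the familiar values (compare \cite[Proposition 2.3]{KR2}):
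\[
\begin{array}{c|cccccccc}
 & A_r & B_r,\ C_r & D_r & G_2&F_4&E_6&E_7&E_8\\ \hline
d& r(r+2)& r(2r+1)& r(2r-1)&14&52&78&133&248\\
c& r&2r-1&2r-2&5&15&16&27&57
\end{array}
\]
Here $r\geq2$ for $B_r$ and $C_r$, and $r\geq4$ for $D_r$. Thus $d\leq c(c+2)$, with equality only in type $A_c$. In that type, the parabolic subgroups of codimension $c$ are the stabilizers of points and hyperplanes. The next two lemmas are known, and we include short proofs in the form we need.

\begin{lem}\label{codim}
A proper closed subgroup $\mathbf L$ of $\bG$ has codimension at least $c$, and is parabolic if equality holds.
\end{lem}

\begin{proof}
We may assume $\mathbf L$ is connected. If it is not reductive, it lies in a proper parabolic subgroup by the Borel--Tits theorem \cite[\S30]{Hum}, and we are done. If it is reductive, then $Y=\bG/\mathbf L$ is affine \cite{Ric}, so it is a closed orbit in some $\bG$-module. Let $Y_\infty$ be the part at infinity of its projective closure. An invariant homogeneous polynomial of positive degree is constant on $Y$, and hence vanishes on $Y_\infty$. By geometric reductivity \cite{Hab}, $\bG$ has no fixed point in $Y_\infty$. A closed orbit in $Y_\infty$ thus has dimension at least $c$, so $\Dim Y\geq c+1$.
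\end{proof}

The following is the inequality of Larsen and Pink \cite{LP}, extended to abstract dimensions by Hrushovski and Wagner \cite{HW}.

\begin{lem}\label{LPineq}
Let $\Gamma\leq S$ be definable and Zariski dense. Then
\[\dim(\Gamma\cap W)\leq\frac{\Dim W}{d}\dim\Gamma\]
for every nonempty closed $W\subseteq\bG$.
\end{lem}

\begin{proof}
Let $\mu>0$ be the largest value of $\dim(\Gamma\cap W)/\Dim W$ for irreducible closed $W$ of positive dimension. Projecting to one coordinate and stratifying by fiber dimension gives $\dim(\Gamma^2\cap Y)\leq\mu\Dim Y$ for all constructible $Y\subseteq\bG^2$. Choose $W$ attaining $\mu$ with $j=\Dim W$ maximal. We must show that $W=\bG$, so suppose not.

Fix distinct $x,y\in W$. If the closure of $WgW$ had dimension $j$ for every $g\in\Gamma$, then $xgW=ygW$ for all such $g$. The stabilizer of $W$ under left translation would contain all $\Gamma$-conjugates of $x^{-1}y$. By density and simplicity it would be $\bG$, which is absurd. So for some $g\in\Gamma$, the closure $W'$ of $WgW$ has dimension $j'>j$.

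Over a dense open subset of $W'$, the fibers of $(u,v)\mapsto ugv$ on $W^2$ have algebraic dimension $2j-j'$. The remaining part of $W^2$ meets $\Gamma^2$ in dimension less than $2\mu j$. Therefore
\[2\mu j=\dim(\Gamma^2\cap W^2)\leq\dim(\Gamma\cap W')+\mu(2j-j').\]
So $W'$ also attains $\mu$, contradicting the choice of $j$.
\end{proof}

\begin{prop}\label{simple}
Let $H$ be a proper definable subgroup of $S$, and $n=\dim S/H$. Then $\dim S\leq n(n+2)$. If equality holds, then $S=\PSL_{n+1}(F)$ with $\dim F=1$, and $H$ has finite index in the stabilizer of a point or hyperplane of $\bP^n(F)$.
\end{prop}

\begin{proof}
As $S$ is infinite and simple, $n\geq1$. Write $\dim S=de$ as in Fact \ref{lie}(3).

Suppose first that the Zariski closure $\mathbf H$ of $H$ is proper. Lemmas \ref{codim} and \ref{LPineq} give $n\geq e(d-\Dim\mathbf H)\geq ce$. For the Suzuki and Ree groups, $n\geq c/2>1$ and $d/c<4$, so $\dim S<4n\leq n(n+2)$. For the other groups $e\geq1$, and
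\[\dim S=de\leq ce(c+2)\leq n(n+2).\]
Equality forces $e=1$, type $A_n$, and $\mathbf H$ the stabilizer of a point or hyperplane. Since $\sigma$ fixes $H$, it preserves $\mathbf H$. For a unitary group with $n\geq2$, $\sigma$ interchanges these two classes of parabolic subgroups. So $S=\PSL_{n+1}(F)$, and the point or hyperplane is $F$-rational. Its stabilizer in $S$ has the same dimension as $H$, as required.

Now suppose that $H$ is dense, and take $\tau$ from Fact \ref{larsenpink}. The group $(\bG^\tau)'$ has finite index in $H$, and is definable as a finite power of a conjugacy class. Applying Fact \ref{lie}(3) to it gives $\dim H=de_0$, where $e_0<e$. Both $e$ and $e_0$ are integers, except in types $B_2$, $G_2$ and $F_4$, where they lie in $\frac12\mathbb Z$. So $n=d(e-e_0)$ is at least $d$, or at least $d/2$ in those three types. In all cases the table gives $n>c+1$.

There is $g\in S$ with $\tau(g)\neq g$, since otherwise $S\leq(\bG^\tau)'\leq H$. If $x\in H\cap gHg^{-1}$, then $\tau$ fixes both $x$ and $g^{-1}xg$, so $x$ commutes with $\tau(g)g^{-1}$. Thus $H\cap gHg^{-1}$ lies in a proper closed subgroup of $\bG$. Lemmas \ref{codim} and \ref{LPineq}, now with $\Gamma=H$, give
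\[n\geq\dim H-\dim(H\cap gHg^{-1})\geq ce_0.\]
Hence $\dim S=n+de_0\leq n+(c+2)n<n(n+2)$.
\end{proof}

\section{Finite covers of projective space}\label{coversec}

Let $F=\bF_q$ be an infinite definable field, and let $P$ be the stabilizer in $\PSL_{n+1}(F)$ of a point $[v]$. An internal subgroup of finite index in $P$ contains the image $P_1$ of the stabilizer $F^n\rtimes\SL_n(F)$ of $v$. Indeed, $F^n$ is an infinite minimal internal normal subgroup of $P$, and $\SL_n(F)$ has no proper subgroup of finite index. The group $P_1$ is transitive on the points other than $[v]$, and contains the transvections with center $[v]$. So a subgroup which contains $P_1$ and moves $[v]$ contains all transvections. Consequently:
\begin{equation}\label{overgroup}
\text{every proper subgroup of $\PSL_{n+1}(F)$ containing $P_1$ lies in $P$.}
\end{equation}

\begin{prop}\label{cover}
Let $(G,X)$ be a definable transitive permutation group, and $N$ a definable normal subgroup with finite orbits. Suppose that $G/N$ is definably isomorphic to $\PSL_{n+1}(F)$, and that the image of a stabilizer $G_x$ has finite index in $P$. Then $N$ is finite.
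\end{prop}

\begin{proof}
Take a counterexample with $\dim G$ minimal. Note that a normal subgroup whose image lies in $P$ is contained in $N$.

A definable normal subgroup $G_1$ of finite index satisfies $G_1N=G$, so it has at most $|Nx|$ orbits. Choose $G_1$ with as many orbits as possible. On one of them $N\cap G_1$ induces an infinite group, and the group induced there by $G_1$ is again a counterexample. So we may assume that every definable subgroup of finite index is transitive.

We next find an abelian normal subgroup. Each element of $D=\FC(G)$ has a transitive centralizer, so $D$ acts freely. As $D\leq N$, it is finite. The group $N$ has finite exponent, so $N/D$ contains no group of Lie type. By Proposition \ref{dichotomy}, there is an infinite definable abelian normal subgroup $B/D$ of $G/D$, and necessarily $B\leq N$. The stabilizer $B_x$ has finite index in $B$, and is abelian because it meets $D$ trivially. Since $B'$ is finite, each element of $B$ has a centralizer of finite index in $B$. It follows that $Z(B)$ has finite index in $B$. So for some finite prime $p$, the group $A=\{a\in Z(B):a^p=1\}$ is infinite.

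There are finitely many homomorphisms $A\to\bF_p$ which vanish on $A_x$. They are definable, and by faithfulness their conjugates separate the points of $A$. Hence one of them, $\psi$, has an orbit $Y\cong G/G_\psi$ such that evaluation maps $A$ onto an infinite group $\bar A$ of functions $Y\to\bF_p$. In particular $Y$ is infinite.

The group $G_\psi$ contains a subgroup of finite index in $G_x$. So $N$ has finite orbits on $Y$, and $NG_\psi\neq G$. By \eqref{overgroup}, the image of $G_\psi$ has finite index in $P$. Let $L\leq N$ be the kernel of the action on $Y$. Then $(G/L,Y)$ satisfies the hypotheses of the proposition, and $\dim G/L<\dim G$ because $A\leq L$. So $N/L$ is finite. By Corollary \ref{dichotomy2}(1), $G/L$ has a definable subgroup $Q$ of finite index which is a central quotient of $\SL_{n+1}(F)$.

Choose a $Q$-orbit $Y_1\subseteq Y$ on which $\bar A$ restricts to an infinite group of functions. The quotient of this group by the constant functions in it is a nonzero definable $Q$-module. Let $W$ be an irreducible submodule. It is nontrivial: as $Q$ is perfect, a function which is invariant modulo constants is invariant, and hence constant. By Lemma \ref{liemodule}, $F$ has characteristic $p$ and $\End_Q(W)$ is infinite.

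Let $U$ and $T$ be the unitriangular and diagonal subgroups of $\SL_{n+1}(F)$. Some $y\in Y_1$ is fixed by $U$ and by the group $T^r$ of $r$th powers, for some finite $r\geq1$. Since $U$ is a Sylow $p$-subgroup, $|Y_1|$ is prime to $p$. So the constants split off, and $W$ embeds in the module of functions on $Y_1$. Evaluation at $y$ is then a nonzero vector of the dual $W^*$ fixed by $UT^r$.

Over the algebraic closure, $W^*$ splits into $[\End_Q(W):\bF_p]$ pairwise nonisomorphic, Galois conjugate irreducible modules. Each has a nonzero vector fixed by $UT^r$. By Fact \ref{steinberg}(2), its highest weight $\sum a_j\omega_j$ satisfies $0\leq a_j\leq q-1$ and $(q-1)\mid ra_j$ for all $j$. There are at most $(r+1)^n$ such weights. So $\End_Q(W)$ is finite, a contradiction.
\end{proof}

\begin{defn}
A pair of definable groups $H\leq G$ with $\dim G/H=n$ is \emph{projective} if there are a definable subgroup $G_1$ of finite index, a definable field $F$ of dimension one, and a definable surjective homomorphism $G_1\to\PSL_{n+1}(F)$, such that $H$ is commensurable with the preimage of $P$.
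\end{defn}

\begin{cor}\label{recognition}
Let $(G,X)$ be a definable permutation group in which every definable subgroup of finite index is transitive, and suppose $(G,G_x)$ is projective. Then there is a definable finite-to-one surjection $\pi:X\to\bP^n(F)$ whose fibers are permuted by $G$. The induced group on $\bP^n(F)$ lies between $\PSL_{n+1}(F)$ and $\PGL_{n+1}(F)$, and the kernel acts freely on $X$.
\end{cor}

\begin{proof}
The kernel of $G_1\to\PSL_{n+1}(F)$ has finite orbits, so it is finite by \eqref{overgroup} and Proposition \ref{cover}. Let $Q\leq G_1$ be definable, quasisimple and of finite index. It has no proper definable subgroup of finite index, so it is normal in $G$, and it is transitive by hypothesis.

For $x\in X$, the group $Q_x$ fixes a unique point $\pi(x)\in\bP^n(F)$, and has finite index in its stabilizer. This defines $\pi$. By \eqref{overgroup}, $Q_{\pi(x)}$ is the largest proper definable subgroup of $Q$ containing $Q_x$. Hence $G$ permutes the fibers of $\pi$.

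The induced group on $\bP^n(F)$ normalizes $\PSL_{n+1}(F)$, so it consists of semilinear maps. Each associated automorphism of $F$ is definable and has some finite order $a$. Then $F$ has degree $a$ over a definable subfield, so $a$ divides $\dim F=1$. Thus the induced group lies in $\PGL_{n+1}(F)$. Finally, the kernel meets $Q$ in $Z(Q)$, so it is finite. It is therefore centralized by the transitive group $Q$, and so acts freely.
\end{proof}

\section{Generic transitivity -- the Borovik--Cherlin conjecture}\label{proofsec}

Lacking connected components, we work up to finite index. Write $H\lesssim K$ if $H\cap K$ has finite index in $H$, and call a subgroup \emph{almost normal} if its normalizer has finite index.

\begin{defn}
A pair of definable groups $H\leq G$ with $\dim H<\dim G$ is \emph{reduced} if:
\begin{enumerate}
\item[(a)] every definable $K\leq G$ with $H\lesssim K$ has dimension $\dim H$ or $\dim G$;
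\item[(b)] every definable almost normal $N\leq G$ with $N\lesssim H$ is finite.
\end{enumerate}
\end{defn}

A reduced pair remains reduced on intersecting with a definable subgroup of finite index, or on factoring out a finite normal subgroup. Moreover, (a) and (b) give:
\begin{equation}\label{almosttrans}
[G:N\cdot N_H(N)]<\infty\quad\text{for $N$ infinite, definable and almost normal.}
\end{equation}

\begin{lem}\label{reduction}
Let $H\leq G$ be definable and of infinite index. There are definable subgroups $N\leq K\leq G_0\leq G$, with $G_0$ of finite index, $N$ normal in $G_0$ and $H\lesssim K$, such that $(G_0/N,K/N)$ is reduced.
\end{lem}

\begin{proof}
Choose a definable $K_1$ of maximal dimension subject to $H\lesssim K_1$ and $\dim K_1<\dim G$. Then choose a definable almost normal $N\lesssim K_1$ of maximal dimension. Put $G_0=N_G(N)$ and $K=N(K_1\cap G_0)$. Then $K$ is commensurable with $K_1$, and the two maximality conditions give (a) and (b).
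\end{proof}

\begin{thm}\label{reduced}
Let $(G,H)$ be reduced, and $n=\dim G/H$. Then $\dim G\leq n(n+2)$, and the pair is projective if equality holds. If $G$ has an infinite definable abelian almost normal subgroup, then $\dim G\leq n(n+1)$.
\end{thm}

\begin{proof}
Suppose that $D=\FC(G)$ is infinite. Then $DH$ has finite index by \eqref{almosttrans}. The conjugates of $H$ in $DH$ are uniformly commensurable, by Lemma \ref{fc} and the inclusion $C_H(g)\leq H\cap H^g$. Schlichting's theorem \cite[Theorem 4.2.4]{WagSimple} then gives a definable normal subgroup of $DH$ commensurable with $H$. By (b), $H$ is finite, and $\dim G=n$. So we may assume that $D$ is finite and, after factoring it out, that $\FC(G)=1$.

Suppose there is an infinite definable abelian almost normal subgroup, and choose one, $A$, of least dimension. By \eqref{almosttrans}, we may assume that $A$ is normal and $G=AH$. Then $A\cap H$ is normal, hence finite, and $\dim A=n$. Let $H_0\leq H$ be definable of finite index, let $W\leq A$ be an irreducible $H_0$-submodule, and put $C=C_{H_0}(W)$. As $\FC(G)=1$, the group $W$ is infinite. So $C_A(C)$ is infinite and almost normal, and hence has finite index in $A$. Now $C$ is normalized by $C_A(C)H_0$, so it is almost normal. It is finite by (b), and trivial since $\FC(G)=1$. Proposition \ref{affine} gives $\dim H\leq n^2$, so $\dim G\leq n(n+1)$.

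Otherwise, by Proposition \ref{dichotomy}, we may assume that $G=S_1\times\cdots\times S_s$ with each factor of Lie type. If $s=1$, apply Proposition \ref{simple}, using duality to exchange hyperplanes and points if necessary. If $s\geq2$, put $R=S_2\times\cdots\times S_s$. Then $S_1H=RH=G$ by \eqref{almosttrans}. It follows that $H\cap S_1$ and $H\cap R$ are normal in $G$, hence finite. So $S_1$ and $R$ each have dimension at most $n$, and $\dim G\leq2n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $H=G_x$, take $N\leq K\leq G_0$ from Lemma \ref{reduction}, and put $m=\dim G_0/K$. Then $1\leq m\leq n$. The set $(G_0x)^k$ has dimension $kn$, so it meets the generic orbit. Thus there are $g_1,\dots,g_k\in G_0$ such that $\bigcap_jH^{g_j}$ has codimension $kn$. The same holds with $H\cap K$ in place of $H$. Replacing one conjugate of $H\cap K$ by the corresponding conjugate of $K$ lowers the codimension of the intersection by at most $n-m$. So $\bigcap_jK^{g_j}$ has codimension at least $km$. It contains $N$, and Theorem \ref{reduced} gives
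\[km\leq\dim G_0/N\leq m(m+2).\]
Hence $k\leq m+2\leq n+2$.

Suppose $k=n+2$. Then $m=n$, so $H$ and $K$ are commensurable. Also $\dim G_0/N=n(n+2)$, so $(G,H)$ is projective. Every definable normal subgroup of finite index is transitive. Otherwise, for two distinct orbits $X_1$ and $X_2$, both $X_1^2\times X^{k-2}$ and $X_1\times X_2\times X^{k-2}$ would meet the generic orbit, which is impossible as the orbits are blocks. Passing to normal cores, we see that Corollary \ref{recognition} applies. In particular $\dim G=n(n+2)$.

Let $\Omega\subseteq X^{n+2}$ be the set of tuples which $\pi$ maps to projective frames. Stabilizers of such tuples are trivial, so each orbit in $\Omega$ has dimension $n(n+2)$. Hence $\Omega$ is a single orbit. Since $\PGL_{n+1}(F)$ is sharply transitive on frames, $G$ induces all of $\PGL_{n+1}(F)$, and the kernel is transitive on the $r^{n+2}$ lifts of a frame, where $r$ is the size of a fiber of $\pi$. The kernel acts freely on each fiber, so $r^{n+2}\leq r$. Thus $r=1$, and $\pi$ is the required isomorphism.

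Conversely, the frames form one orbit of $\PGL_{n+1}(F)$, and the remaining tuples form a set of smaller dimension.
\end{proof}

\subsection{Definably primitive groups}

\begin{proof}[Proof of Theorem \ref{primitive}]
Every nontrivial definable normal subgroup is transitive, and hence so is every definable subgroup of finite index. Let $H=G_x$, take $N\leq K\leq G_0$ from Lemma \ref{reduction}, and put $m=\dim G_0/K$. Intersecting all three groups with the normal core of $G_0$, we may assume $G_0$ is normal. Then $G=G_0H$, so each of the finitely many conjugates of $N$ has the form $N_j=N^{h_j}$ with $h_j\in H$. Put $K_j=K^{h_j}$. Each pair $(G_0/N_j,K_j/N_j)$ is reduced, and $H\lesssim K_j$.

The intersection $L$ of all the $N_j$ is trivial. Otherwise $G=LH$, and the subgroup $L(H\cap K)$ of $K$ would have finite index in $G$. Choose a minimal subfamily $N_1,\dots,N_t$ with finite intersection. For $j\leq t$, the normal subgroup $G_0\cap N_1\cap\dots\cap N_{j-1}$ has infinite image in $G_0/N_j$, since otherwise $N_j$ could be omitted. By \eqref{almosttrans}, its orbits on $G_0/K_j$ have dimension $m$. This subgroup lies in each of $K_1,\dots,K_{j-1}$. So in the successive intersections of the $K_j$ the dimension drops by $m$ at every step, and $tm\leq n$. By Theorem \ref{reduced},
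\[\dim G\leq t\dim G_0/N\leq tm(m+2)\leq n(n+2).\]

If equality holds, then $m=n$ and $(G,H)$ is projective. The map $\pi$ of Corollary \ref{recognition} is bijective by definable primitivity. Since $\PSL_{n+1}(F)$ has finite index in $\PGL_{n+1}(F)$, the converse is clear, and (1) follows.

If $a\neq1$ lies in an abelian normal subgroup, then $Z(C_G(a^G))$ is definable, abelian, normal and transitive. Its intersection with $G_0$ has infinite image in some $G_0/N_j$. So $\dim G_0/N\leq m(m+1)$, and the same calculation gives (2).
\end{proof}

\subsection{Difference fields}

Let $K_q$ be the algebraic closure of $\bF_q$ with the automorphism $x\mapsto x^q$. Hrushovski \cite{Hr} proved that a sentence true in some model of ACFA is true in $K_q$ for infinitely many prime powers $q$.

\begin{proof}[Proof of Theorem \ref{acfa}]
By Theorem \ref{main}, it is enough to recall why $(G,X)$ is pseudofinite. ACFA is supersimple and eliminates imaginaries, and tuples of finite SU-rank are transformally algebraic over the parameters \cite{CH}. By compactness, there is a single nonzero difference polynomial $f$ in one variable which vanishes at every coordinate of every element of $G$ and $X$.

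Let $\varphi$ be a sentence true in $(G,X)$. Quantify over the parameters and over the coefficients of $f$, not all zero. We get a sentence saying that the given formulas define a permutation group which satisfies $\varphi$ and whose coordinates are roots of $f$. It holds in $K_q$ for some $q$ greater than the degree of $f$. There $f$ becomes a nonzero ordinary polynomial, so the permutation group is finite.
\end{proof}

In particular, Theorem \ref{primitive} also holds for the permutation groups of finite SU-rank in ACFA.

\section{On the optimality of the bounds}\label{optimalsec}

Over a pure pseudofinite field $F$, the action of $\PGL_{n+1}(F)$ on $\bP^n(F)$ attains the bounds of Theorem \ref{main} and Theorem \ref{primitive}(1). The action of $\AGL_n(F)$ on $F^n$ attains the bound of Theorem \ref{primitive}(2). One might hope that lowering the degree of transitivity from $n+2$ to $n+1$ would still bound the rank of the group. It does not, even when $n=1$.

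\begin{prop}\label{example}
For every $n\geq1$, there are transitive, generically $(n+1)$-transitive pseudofinite permutation groups of arbitrarily large finite SU-rank on a set of SU-rank $n$.
\end{prop}

\begin{proof}
Fix a prime $p$, and let $F$ be an infinite ultraproduct of finite fields of characteristic $p$. The trace $\operatorname{Tr}:F\to\bF_p$ is definable, since it is additive with kernel $\{y^p-y:y\in F\}$. For $D\geq1$, let $N_D$ be the group of functions $x\mapsto\operatorname{Tr}f(x)$ on $F^n$, where $f$ is a polynomial of degree at most $D$. It acts on $X=F^n\times\bF_p$ by $(x,a)\mapsto(x,a+\operatorname{Tr}f(x))$, and is normalized by $\AGL_n(F)$ acting on the first coordinate.

The group $N_D\rtimes\AGL_n(F)$ is faithful and transitive on $X$. It is also transitive on the $(n+1)$-tuples lying over affine frames, because a polynomial of degree at most one takes arbitrary values on such a frame. By the Weil bound, $\operatorname{Tr}f$ is not the zero function when $f\neq0$ is a polynomial in $x_1$ with all exponents prime to $p$. So the rank of $N_D$ is at least $D-\lfloor D/p\rfloor$.
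\end{proof}

These groups have infinite normal subgroups with finite orbits, so Proposition \ref{cover} has no analog for affine space.

\begin{rem}
It is not enough in Theorem \ref{main} to assume that some orbit on $X^k$ has full dimension. The wreath product $\PGL_2(F)\wr\mathrm{Sym}_t$ is transitive on the disjoint union $X$ of $t$ projective lines, which has dimension one, and it has an orbit of full dimension on $X^{3t}$.
\end{rem}

\end{document}
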